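\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\h}{\mathscr{H}}
\newcommand{\de}{\partial}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Counting free boundary minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of embedded minimal hypersurfaces, closed or with free boundary, in manifolds of dimension three to seven. Take a closed manifold of positive Ricci curvature, or a manifold of non-negative Ricci curvature with strictly convex boundary. For almost every small conformal change of the metric, at most $\exp(Cm^{12})$ such hypersurfaces have area and Morse index at most $m$, and their Jacobi eigenvalues are at least $\exp(-Cm^{12})$ in absolute value.
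\end{abstract}

\maketitle

\section{Introduction}

Let $(\Nn^{n+1},g)$ be a compact, connected Riemannian manifold, whose boundary may be empty. A compact embedded hypersurface $M$ with $M\cap\de\Nn=\de M$ is called a free boundary minimal hypersurface if its mean curvature vanishes and it is orthogonal to $\de\Nn$ along $\de M$. Closed minimal hypersurfaces are included. We write $\MM_g(m)$ for the set of the smooth, connected ones whose area and Morse index are both at most $m$.

The compactness theory of these objects begins with Choi and Schoen \cite{CS85} and, for free boundaries, with Fraser and Li \cite{FL14}. In higher dimensions, Sharp's compactness theorem \cite{Sha17} and White's bumpy metric theorem \cite{Whi91,Whi17} give generic finiteness in closed manifolds. Ambrozio, Carlotto and Sharp proved both theorems for manifolds with boundary, with the following outcome.

\begin{thm}[Cf. \cite{ACS18}, Theorem 9 and Corollary 10]\label{thm:acs}
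Let $2\leq n\leq 6$. For a Baire generic metric $g$ with strictly mean convex boundary, each set $\MM_g(m)$ is finite and its elements are non-degenerate.
\end{thm}

The proof is by contradiction, and does not say how many hypersurfaces there are or how far from degenerate they are. Work on the first question has concentrated on lower bounds. For instance, Karpukhin, Kusner, McGrath and Stern \cite{KKMS24} show that the number of examples in $S^3$ and $B^3$ grows at least linearly with the genus. Upper bounds are known for essential surfaces in hyperbolic three-manifolds \cite{KM12,LT26}, where one counts homotopy or isotopy classes. In positive curvature every minimal hypersurface is unstable and many may share an isotopy class. There we know of no upper bound, for any dense set of metrics.

The corresponding problem for periodic orbits is classical. Artin and Mazur \cite{AM65} proved an exponential bound for a dense set of maps. Kaloshin \cite{Kal00} showed that no bound holds Baire generically, and Kaloshin and Hunt \cite{KH07} obtained a stretched exponential bound for prevalent diffeomorphisms. Canzani and Galkowski \cite{CG22} treated closed geodesics. These arguments use the fact that an orbit is determined by a point of a fixed phase space. Minimal hypersurfaces have no such description, and their curvature may concentrate at many points and scales.

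We prove a theorem of this type under the hypotheses of the strong compactness theorem \cite[Corollary 7]{ACS18}, allowing the boundary to be empty. We say that $g$ satisfies $(\textbf{R})$ if
\begin{enumerate}[i)]
\item $Ric\geq 0$, and $\de\Nn$ is non-empty and strictly convex; or
\item $Ric>0$, and $\de\Nn$ is empty, or weakly convex and strictly mean convex.
\end{enumerate}
The words `almost every' refer to prevalence \cite{HSY92}. In Subsection \ref{subs:random} we define an explicit random function $f_\omega\in C^\infty(\Nn)$. A property holds for \textsl{almost every} $f$ in an open set $\mathcal{O}\subset C^\infty(\Nn)$ if, for every $f_0\in C^\infty(\Nn)$, the event that $f_0+f_\omega$ lies in $\mathcal{O}$ and lacks the property has probability zero. Such a property holds on a dense subset of $\mathcal{O}$. Let $\gamma(M)$ be the least absolute value of an eigenvalue of the Jacobi operator of $M$.

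\begin{thm}\label{thm:main}
Let $2\leq n\leq 6$ and let $(\Nn^{n+1},g_0)$ satisfy $(\textbf{R})$. There is a $C^2$-neighbourhood $\mathcal{O}$ of zero in $C^\infty(\Nn)$ with the following property. For almost every $f\in\mathcal{O}$ there is a constant $C$ such that the metric $g=e^{2f}g_0$ satisfies, for all $m\geq 1$,
\[
\#\,\MM_g(m)\leq \exp(Cm^{12})\qquad\text{and}\qquad \gamma(M)\geq\exp(-Cm^{12})\quad\text{for all }M\in\MM_g(m).
\]
\end{thm}

In dimension three one can count by topology alone.

\begin{cor}\label{cor:top}
Let $(\Nn^3,g_0)$ have positive Ricci curvature and empty or strictly convex boundary. For almost every $C^2$-small $f$ there is a constant $C$ such that, for all $b\geq1$, the manifold $(\Nn,e^{2f}g_0)$ contains at most $\exp(Cb^{12})$ connected, embedded, free boundary minimal surfaces of Euler characteristic at least $-b$.
\end{cor}

Non-degeneracy by itself gives no bound, so the measure-theoretic formulation is needed.

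\begin{prop}\label{prop:wild}
For any $F:\mathbb{N}\to\mathbb{N}$ there are smooth metrics $g$ on $B^3$, conformal and arbitrarily close to the Euclidean one, such that every $\MM_g(m)$ consists of non-degenerate surfaces and $\#\,\MM_g(m)\geq F(m)$ for infinitely many $m$.
\end{prop}

The proof of Theorem \ref{thm:main} has two independent parts. Let $\KK_g(m)$ be the set of $M\in\MM_g(m)$ such that
\begin{equation}\label{eq:K}
\sup_M|A|\leq e^{m^4},\qquad \dist_M(x,y)\leq 2\dist(x,y)\ \text{ whenever }\dist(x,y)<e^{-m^4}.
\end{equation}
Here $A$ is the second fundamental form and $\dist_M$ is the intrinsic distance. The deterministic part makes compactness effective.

\begin{thm}\label{thm:comp}
Let $g_0$ be as in Theorem \ref{thm:main}. If $\mathcal O$ is small enough, then for every $g=e^{2f}g_0$ with $f\in\mathcal{O}$ there is a constant $C$ such that $\MM_g(m)\subset\KK_g(Cm)$ for all $m\geq1$.
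\end{thm}

The probabilistic part needs no assumption on the Ricci curvature.

\begin{thm}\label{thm:expect}
Let $2\leq n\leq 6$, let $g$ have empty or strictly mean convex boundary, and set $g_\omega=e^{2f_\omega}g$. There is a constant $C$ such that, for all large integers $m$ and all $t\in(0,\infty]$,
\[
\mathbb{E}\,\#\{M\in\KK_{g_\omega}(m)\ |\ \gamma(M)\leq t\}\leq \min\{1,t\}\exp(Cm^{12}).
\]
\end{thm}

Discretising at the smallest scale allowed by \eqref{eq:K} would give a doubly exponential bound. We use instead that, by the index bound, $M$ is covered by $O(m^6)$ graphical discs of varying sizes. It is then determined, with Lipschitz dependence, by $O(m^6)$ of its points, and the same number of random coefficients makes the linearised equation surjective. The area formula does the rest.

Several ingredients have earlier sources. Coverings by unstable balls were used by Song \cite{Son23} to bound Betti numbers. The distance between two sheets is the usual source of positive Jacobi fields, as in \cite{Sha17,ACS18}. The sampling argument resembles the determining nodes of Foias and Temam \cite{FT84}. Choosing a finite-dimensional perturbation for each approximate solution follows the strategy of \cite{KH07}.

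\begin{rmk}
We do not expect the exponent $12$ to be optimal. Theorem \ref{thm:main} says nothing about any one prescribed metric. In particular it does not decide whether $S^3$ or $B^3$ contains finitely many congruence classes of each topological type. For $n=6$ our proofs use the recent preprint \cite{HLW26}, through Theorem \ref{thm:stable} only.
\end{rmk}

Section \ref{sec:setup} collects preliminaries. Section \ref{sec:gap} studies the distance between neighbouring sheets, and Section \ref{sec:comp} proves Theorem \ref{thm:comp}. Section \ref{sec:entropy} bounds the metric entropy of $\KK_g(m)$, and Section \ref{sec:expect} proves Theorem \ref{thm:expect}. The remaining statements are deduced in Section \ref{sec:end}.

\section{Setup and preliminaries}\label{sec:setup}

Throughout, $2\leq n\leq6$, the boundary $\de\Nn$ is empty or strictly mean convex, $m\geq2$ is an integer and $M\in\MM_g(m)$. The letters $C,c$ denote positive constants independent of $M$ and $m$. Those in Subsections \ref{subs:scale} and \ref{subs:graphs} and in Lemma \ref{lem:gap} are uniform as $g$ ranges over a $C^\infty$-compact set. We write $B(x,s)$ for ambient balls, $D(x,s)$ for geodesic balls of $M$, and $d=\dist(\cdot,\de\Nn)$.

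Let $\tM$ be the double cover of $M$ consisting of its unit normals $N$. Sections of the normal bundle are odd functions on $\tM$. Let $\nu$ be the outward conormal, and let $\kappa$ be the normal curvature of $\de\Nn$ in the direction $N$, taken positive for convex boundaries. The Jacobi operator and its boundary operator are
\[
\cL u=\Delta u+(|A|^2+Ric(N,N))u,\qquad \cB u=\de_\nu u-\kappa u.
\]
The index and $\gamma(M)$ refer to $-\cL$ acting on normal sections with $\cB u=0$.

\subsection{The regularity scale}\label{subs:scale}

A complete, two-sided, stable minimal hypersurface immersed in $\R^{n+1}$ is flat for $2\leq n\leq 6$. See \cite{FCS80}, \cite{CL24}, \cite{CLMS24}, \cite{Maz24} and \cite{HLW26} for $n=2,3,4,5,6$ respectively. The usual blow-up argument, with reflection across the free boundary as in \cite{GLZ20}, turns this into the following estimate. Note that a properly embedded hypersurface is two-sided in any small ball.

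\begin{thm}\label{thm:stable}
There are $s_*>0$ and $C_1\geq1$ such that, if $y\in M$, $s\leq s_*$ and $M\cap B(y,s)$ is stable, then $|A|(y)\leq C_1/s$.
\end{thm}

Fix a small $r_0\leq\min\{1,s_*/(2C_1)\}$ and define the $1$-Lipschitz function
\[
r(x)=\min\Big\{r_0,\ \min_{y\in M}\big(|A|(y)^{-1}+\dist(x,y)\big)\Big\},\qquad x\in\Nn .
\]

\begin{lem}\label{lem:cover}
Let $C_2=6C_1$. For $s<r_0$, the set $\{r\leq s\}$ is covered by at most $m$ balls of radius $C_2s$ centred in it. If $r\geq e^{-L}$ with $L\geq1$, then
\begin{equation}\label{eq:sums}
\int_M r^{-n}\leq Cm^2L,\qquad \int_Mr^{-2}\leq Cm^2\ \text{ if }n\geq3,\qquad \int_{\de M}r^{-1}\leq C\int_Mr^{-2}.
\end{equation}
\end{lem}

\begin{proof}
If $r(x)\leq s$, some $y\in M$ within distance $s$ of $x$ has $|A|(y)\geq1/s$. Then $M$ is unstable in $B(y,2C_1s)\subset B(x,3C_1s)$. At most $m$ such balls are disjoint, which gives the covering. The monotonicity formula \cite[Theorem 14]{ACS18} gives $\h^n(M\cap B(x,s))\leq Cms^n$, so $\h^n(M\cap\{r\leq s\})\leq Cm^2s^n$. Summing over dyadic $s$ proves the first two inequalities. For the third, apply the first variation formula to $X/r$, where $X$ is a fixed extension of the outward normal of $\de\Nn$.
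\end{proof}

\subsection{Graphs}\label{subs:graphs}

Fix $c_0>0$ small. After dilation by $1/r(x)$, the \textsl{sheet} $D(x,c_0r(x))$ is a graph of small slope with uniform bounds on all derivatives. Near $\de\Nn$ we use Fermi coordinates, with $y^1=d$. A sheet that reaches $\de\Nn$ is written as a graph in a direction tangent to $\de\Nn$, and the free boundary condition becomes the Neumann condition. Thus the gradient, Schauder and Harnack estimates \cite{GT} hold at scale $r(x)$, up to the boundary and with uniform constants. Two disjoint sheets whose centres are at distance much less than $r(x)$ are almost parallel, since otherwise they would cross.

Fix once and for all a metric $g_*$ which is a product near $\de\Nn$, and extend $\Nn$ and all metrics slightly beyond the boundary. Set $E(x,t)=\exp^{g_*}_x(tN(x))$. This point lies in $\de\Nn$ when $x\in\de\tM$. The graph of $u$ is the image of $x\mapsto E(x,u(x))$. Let $H(u)$ be its mean curvature, and let $\Theta(u)$ be the cosine of its angle with $\de\Nn$, with suitable signs. Put $\|u\|=|u|+r|\nabla u|+r^2|\nabla^2u|$. Taylor's formula in the dilated picture gives, wherever $\|u\|\leq cr$,
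\begin{equation}\label{eq:taylor}
|H(u)-\cL u|\leq Cr^{-3}\|u\|^2,\qquad |\Theta(u)-\cB u|\leq Cr^{-2}\|u\|^2 .
\end{equation}

\subsection{Uniform instability}

The next lemma defines $\mathcal{O}$. It is the only use of $(\textbf{R})$ in the proof of Theorem \ref{thm:main}.

\begin{lem}\label{lem:unstable}
If $g_0$ satisfies $(\textbf{R})$, there is a $C^2$-neighbourhood $\mathcal O$ of zero such that, for $g=e^{2f}g_0$ with $f\in\mathcal O$, the boundary is empty or strictly mean convex and
\begin{equation}\label{eq:unstable}
c\int_{\tM}\eta^2\leq\int_{\tM}Ric(N,N)\eta^2+\int_{\de\tM}\kappa\eta^2+C\int_{\tM}|\nabla\eta|^2
\end{equation}
for all free boundary minimal hypersurfaces $M$ and all Lipschitz functions $\eta$.
\end{lem}

\begin{proof}
Replacing $\eta$ by $(\eta(N)^2+\eta(-N)^2)^{1/2}$, we may work on $M$. Let $\eps$ be small, and take $\mathcal O$ small depending on $\eps$.

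In case ii) we have $Ric\geq c$ and $\kappa\geq-\eps$. The first variation formula for $\eta^2X$ gives $\int_{\de M}\eta^2\leq C\int_M(\eta^2+|\nabla\eta|^2)$, and \eqref{eq:unstable} follows.

In case i) we have $Ric\geq-\eps$ and $\kappa\geq c$. By \cite[Lemma 2.2]{FL14}, $(\Nn,g_0)$ contains no closed embedded minimal hypersurface. By White's theorem \cite[Theorem 2.1]{Whi09}, every compact hypersurface $S$ of $(\Nn,g_0)$ therefore satisfies $|S|\leq C(|\de S|+\int_S|H|)$. The mean curvature of $M$ for $g_0$ is at most $n|\nabla f|$. Applying the inequality to the superlevel sets of $\eta^2$ and absorbing gives $\int_M\eta^2\leq C\int_{\de M}\eta^2+C\int_M|\nabla\eta|^2$. Again \eqref{eq:unstable} follows.
\end{proof}

\subsection{Random conformal factors}\label{subs:random}

A star indicates distances for $g_*$. Fix a smooth function $\chi$ with $\chi=1$ on $(-\infty,\frac18]$, $\chi'<0$ on $(\frac18,1)$ and $\chi=0$ on $[1,\infty)$. For each integer $k\geq k_0$, with $k_0$ large, let $Z_k$ be a maximal $(2^{-k}/100)$-separated subset of $\{\dist_*(\cdot,\de\Nn)\geq2^{1-k}\}$. Set
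\[
\varphi_{k,z}=\chi\big(2^k\dist_*(z,\cdot)\big),\qquad f_\omega=\sum_{k\geq k_0}2^{-k^{3/2}}\sum_{z\in Z_k}\omega_{k,z}\,\varphi_{k,z},
\]
where the $\omega_{k,z}$ are independent and uniform in $[-1,1]$. For each $k$ the supports have bounded overlap, so the series converges in every $C^j$, uniformly in $\omega$. The functions $f_\omega$ form a compact subset of $C^\infty(\Nn)$ and vanish to infinite order on $\de\Nn$. Each neighbourhood of zero contains $f_\omega$ with positive probability.

\section{The distance between neighbouring sheets}\label{sec:gap}

A sheet may come close to another sheet, or it may run close to $\de\Nn$, as does the end of a small half-catenoid. We measure these two gaps by functions on $\tM$. Let
\[
\rho_1(x)=\inf\{t\in(0,r(x)]\ |\ E(x,t)\in M\}\in(0,\infty].
\]
Let $\rho_2(x)=d(x)$ if $d(x)\leq r(x)$ and $|\nabla^Md|(x)\leq\frac12$, and let $\rho_2(x)=\infty$ otherwise.

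\begin{lem}\label{lem:gap}
There is $c_1>0$ such that, for $\rho\in\{\rho_1,\rho_2\}$, the set $U=\{\rho<c_1r\}$ is open, $\{\rho\leq c_1r/2\}$ is compact, and $\rho$ is smooth and positive on $U$, where
\begin{equation}\label{eq:super}
\Delta\rho\leq C\rho+C\rho^2r^{-3},\qquad \de_\nu\rho\geq-C\rho-C\rho^2r^{-2}.
\end{equation}
If $\rho=\rho_2$, then $\rho\geq cr^2$ on $U$. If $\rho=\rho_1$, then $\rho\leq C\rho(x)$ on $D(x,cr(x))$ for each $x\in U$, and on $U$
\begin{equation}\label{eq:jacobi}
|\cL\rho|\leq C\rho^2r^{-3},\qquad |\cB\rho|\leq C\rho^2r^{-2},\qquad|\nabla\rho|\leq C\rho\, r^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Suppose $\rho_1(x)<c_1r(x)$. The sheets that meet the normal segment at heights in $(0,2c_1r(x))$ are finitely many, and are ordered graphs over $D(x,cr(x))$. Near $x$, the function $\rho_1$ is the lowest of them, say $u$. The function $u$ is positive and is the difference of two solutions of the same boundary value problem. The Harnack and Schauder estimates give $\|u\|\leq Cu(x)$ on a smaller disc. Since $H(u)=0$ and $\Theta(u)=0$, \eqref{eq:taylor} gives \eqref{eq:jacobi}, and the other claims about $\rho_1$ follow.

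Suppose $\rho_2(x)<c_1r(x)$. Then $|\nabla^Md|\leq\frac34$ on the sheet through $x$, so this sheet misses $\de\Nn$. On it $d>0$ and $|\nabla_M^2d|\leq C/r$, which forces $|\nabla^Md|^2(x)\leq Cd(x)/r(x)\leq Cc_1$. Hence $U$ is open. As $M$ is minimal,
\[
\Delta_Md=\Delta_\Nn d-\nabla^2d(N,N)\leq\Delta_\Nn d+C|\nabla^Md|^2 .
\]
By strict mean convexity, this is at most $-c$ on $D(x,cr(x))$ if $c_1$ and $r_0$ are small. This gives \eqref{eq:super}. The minimum principle for $d+c'\dist(x,\cdot)^2$, with $c'$ small, gives $d(x)\geq cr(x)^2$.
\end{proof}

Concentration of curvature produces a small gap.

\begin{lem}\label{lem:seed}
For every $\eps>0$ there is $R_1$ with the following property. Let $p\in M$ and $s\leq R_1^{-2}$. Suppose that $|A|(p)\geq R_1/s$ and that $M$ is stable in $B(p,R_1s)\setminus\overline B(p,s/R_1)$. Then some $x\in\tM$ satisfies $s\leq\dist(x,p)\leq4s$ and $\min\{\rho_1,\rho_2\}(x)\leq\eps s$.
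\end{lem}

\begin{proof}
Take counterexamples $M_j$ with $R_1\to\infty$, and rescale so that $s=1$. After passing to a subsequence, the ambient spaces converge to $\mathbb H$, which is $\R^{n+1}$ or a half-space, and $p$ converges to $0$. By Theorem \ref{thm:stable} the curvature of $M_j$ is locally bounded away from $0$. In the shell $\{1\leq|y|\leq4\}$ we have $\rho_1>\eps$, so the areas in $\{2\leq|y|\leq\frac72\}$ are bounded.

Let $y_0$ be the point of $\de\mathbb H$ nearest to $0$ if $\de\mathbb H$ meets $B(0,4)$, and let $y_0=0$ otherwise. Apply the first variation formula to $\zeta(|y|)(y-y_0)$, where $\zeta=1$ on $[0,3]$ and $\zeta=0$ beyond $\frac72$. This bounds the areas in $B(0,3)$.

A subsequence therefore converges in $B(0,3)\setminus\{0\}$, smoothly and with finite multiplicity, to an embedded minimal hypersurface $M_\infty$. A component of $M_\infty$ tangent to $\de\mathbb H$ would lie in $\de\mathbb H$ and reach the shell, contradicting $\rho_2>\eps$. So $M_\infty$ is properly embedded, and it is stable. An isolated singularity of a stable embedded minimal hypersurface of finite area is removable for $n\leq6$, see \cite{SS81} and \cite[Theorem 28]{ACS18}. We apply this after reflection if $0\in\de\mathbb H$. In that case the extension is orthogonal to $\de\mathbb H$ at $0$, because it is symmetric, embedded and not contained in $\de\mathbb H$.

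By the maximum principle every component of $M_\infty$ reaches the shell, where the multiplicity is one. The regularity theorems of Allard and of Gr\"uter and Jost \cite{GJ86} now bound the curvature of $M_j$ near $0$. This contradicts $|A|(p)\to\infty$.
\end{proof}

Next we show that a small gap persists at larger scales, since small holes do not affect the minimum principle.

\begin{lem}\label{lem:prop}
There are $T_0,C_3>0$ with the following property. Let $\rho\in\{\rho_1,\rho_2\}$, $J\geq1$, $R\geq2$, $T\leq T_0$ and $0<b\leq a=TR^{-C_3J}$. Let $x\in\tM$, and let $P\subset\Nn$ consist of at most $J$ points, each at distance at least $T/R$ from $x$. Suppose that
\[
r\geq b\ \text{ on }\ M\cap\overline B(x,T)\setminus\bigcup_{p\in P}B(p,a),\qquad \rho(x)\leq\frac{b^3}{C_3T^2}.
\]
Then some $y\in\tM$ satisfies $\dist(x,y)=T$ and $\rho(y)\leq2\rho(x)$.
\end{lem}

\begin{proof}
Discard the points of $P$ outside $B(x,2T)$. If $\overline B(x,T)$ meets $\de\Nn$, use Fermi coordinates centred at a point of the intersection, let $\bar p$ be the mirror image of $p$ in $\{y^1=0\}$, and set $w=(|y|^2+Ty^1)/T^2$. Otherwise use normal coordinates at $x$, and set $\bar p=p$ and $w=|y|^2/T^2$. If $T_0$ is small, then on $M\cap\overline B(x,T)$
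\[
0\leq w\leq12,\qquad\Delta w\geq T^{-2},\qquad\de_\nu w=-T^{-1}.
\]

For $p\in P$ and $q\in\{p,\bar p\}$, let $\delta_q(y)$ be the length of $y-q$ for the constant metric $g_{ij}(p)$. In $\Nn$ we have $\delta_{\bar p}\geq\delta_p$, so $g_{ij}(y)-g_{ij}(p)=O(\delta_q)$. Since $M$ is minimal,
\[
\Delta\delta_q\geq\frac{n-1}{\delta_q}-C,\qquad\Delta\log\delta_q\geq-\frac C{\delta_q}.
\]
Hence, for small $T_0$, the function $G_p=\log(\delta_p\delta_{\bar p})+(\delta_p+\delta_{\bar p})/T$ is subharmonic on $M\cap\overline B(x,T)\setminus\{p\}$. In the boundary case it is even in $y^1$, so $\de_\nu G_p=0$. Moreover $G_p-G_p(x)\leq C'\log R$ on the ball, and $G_p-G_p(x)\leq(C'-C_3J)\log R$ on $\de B(p,a)$. Here $C'$ does not depend on $C_3$. Define
\[
\beta=\frac32+\frac w{48}+\frac1{4C'J\log R}\sum_{p\in P}\big(G_p-G_p(x)\big).
\]
Then $\beta\leq2$ and $\beta(x)\geq\frac32$. If $C_3\geq8C'$, then $\beta\leq0$ on each $\de B(p,a)\cap\overline B(x,T)$.

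Let $\mu=\rho(x)$. The set of $y\in\tM$ with $\dist(x,y)\leq T$, $\dist(y,P)\geq a$ and $\rho(y)\leq2\mu$ is a compact subset of $U$ if $C_3$ is large, and it contains $x$. On this set $\rho-\mu\beta$ has a negative minimum, at a point $y$. There $\rho<2\mu$ and $\dist(y,P)>a$. By \eqref{eq:super}, for $C_3$ large and $T_0$ small,
\[
\Delta(\rho-\mu\beta)\leq\mu\Big(C+\frac{C\mu}{b^3}-\frac1{48T^2}\Big)<0,\qquad
\de_\nu(\rho-\mu\beta)\geq\mu\Big(\frac1{48T}-C-\frac{C\mu}{b^2}\Big)>0 .
\]
So $y$ is not a local minimum on $\tM$, either in the interior or on $\de\tM$. Therefore $\dist(x,y)=T$.
\end{proof}

\section{An effective compactness theorem}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $M\in\MM_g(m)$, and define $L$ by
\[
e^{-L}=\min\Big\{\min_M r,\ \inf_{\tM}\rho_1\Big\}.
\]
It suffices to prove $L\leq Cm^4$. Indeed $|A|\leq e^L$, and two points of $M$ at distance less than $ce^{-L}$ lie on a common sheet, since otherwise $\rho_1<e^{-L}$ somewhere. We may assume $L\geq C_5m^2\log m$. Here $C_5$ is large, depending on a constant $C_4$ fixed in Step 2.

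\medskip\noindent\textbf{Step 1: a very small gap.} We find $\rho\in\{\rho_1,\rho_2\}$ and $x\in\tM$ with
\begin{equation}\label{eq:small}
\rho(x)\leq m^{-C_4m}\,r(x),\qquad\rho(x)\leq e^{-L/8}\sqrt{r(x)} .
\end{equation}
If $\min r\geq e^{-L/2}$, any point with $\rho_1(x)\leq2e^{-L}$ will do.

Otherwise $K=\max|A|>e^{L/2}$. Let $p$ be a point where this maximum is attained. Divide $B(p,K^{-3/4})\setminus\overline B(p,K^{-1})$ into $m+1$ concentric annuli with equal ratios of radii $e^\ell$, so that $\ell\geq L/(16m)$. The hypersurface $M$ is stable in one of them, with radii $s_0$ and $s_0e^\ell$. By Theorem \ref{thm:stable},
\[
r\geq c\dist(\cdot,p)\qquad\text{where}\quad 4s_0\leq\dist(\cdot,p)\leq s_0e^\ell/4 .
\]
For a point $x$ with $t=\dist(x,p)$, apply Lemma \ref{lem:prop} with $P=\{p\}$, $J=1$, $R=9$ and $T=9t$. We obtain constants $\eps,R_2$ such that, if $R_2s_0\leq t\leq s_0e^\ell/40$ and $\rho(x)\leq\eps t$, then some $y$ has
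\[
8t\leq\dist(y,p)\leq10t,\qquad\rho(y)\leq2\rho(x).
\]
Lemma \ref{lem:seed}, with $s=\max\{R_1,R_2\}s_0$, provides $\rho$ and a first point. We can then iterate at least $(\ell-C)/\log10$ times, and each time $\rho/\dist(\cdot,p)$ is divided by at least $4$. The last point satisfies $\rho(x)\leq Ce^{-\ell/2}r(x)$ and $r(x)\leq K^{-3/4}\leq e^{-3L/8}$. This gives \eqref{eq:small} if $C_5$ is large.

\medskip\noindent\textbf{Step 2: passage to scale $1/m$.} Suppose that $x$ satisfies \eqref{eq:small} and $s=r(x)\leq c_2/m$, with $c_2$ small. By Lemma \ref{lem:cover}, $\{r\leq4s\}$ is covered by $m$ sets of diameter at most $8C_2s$. So there is $T\in[s,(8C_2m+2)s]$ such that $r>4s$ on $\de B(x,T)$.

Take $J=m$ and $R=20C_2m$, so that $T/R\leq s/2$. Let $a=TR^{-C_3m}$ and $b=a/C_2$. Let $P$ be the set of centres of the covering of $\{r\leq b\}$ given by Lemma \ref{lem:cover}. Since $r$ is $1$-Lipschitz, $\dist(x,P)\geq s-b\geq T/R$. Fix $C_4$ so that $m^{-C_4m}s\leq b^3/(C_3T^2)$. Lemma \ref{lem:prop} now gives $y$ with
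\[
r(y)>4r(x),\qquad\rho(y)\leq2\rho(x).
\]
The point $y$ again satisfies \eqref{eq:small}. Iterating, we reach a point $x_*$ with
\[
r(x_*)\geq c_2/m,\qquad\rho(x_*)\leq e^{-L/8}.
\]

\medskip\noindent\textbf{Step 3: instability.} The bound $\rho_2\geq cr^2$ of Lemma \ref{lem:gap} shows that $\rho=\rho_1$. Put $\psi=\log(r/\rho)$ on $U$, and let
\[
\eta=\min\{1,(20\psi/L-1)_+\}\ \text{ on }U,\qquad\eta=0\ \text{ elsewhere}.
\]
By Lemma \ref{lem:gap}, $\eta$ is Lipschitz, $|\nabla\eta|\leq C/(Lr)$, and $\eta=1$ on $D(x_*,c/m)$. On its support $\rho\leq e^{-L/20}r$. Multiply $\cL\rho$ by $\eta^2/\rho$, integrate by parts and use \eqref{eq:jacobi}. Since $\nabla(\eta^2/\rho)\cdot\nabla\rho\leq|\nabla\eta|^2$, we get
\[
\int_{\tM}Ric(N,N)\eta^2+\int_{\de\tM}\kappa\eta^2\leq\int_{\tM}|\nabla\eta|^2+Ce^{-L/20}\Big(\int_Mr^{-2}+\int_{\de M}r^{-1}\Big).
\]
With \eqref{eq:unstable} and \eqref{eq:sums} this yields
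\[
c\,m^{-n}\leq\int_{\tM}\eta^2\leq CL^{-2}\int_Mr^{-2}.
\]
If $n=2$, the right-hand side is at most $Cm^2/L$, so $L\leq Cm^4$. If $3\leq n\leq6$, it is at most $Cm^2/L^2$, so $L^2\leq Cm^{n+2}\leq Cm^8$.
\end{proof}

\section{Metric entropy of families of minimal hypersurfaces}\label{sec:entropy}

In this section and the next, $g$ and $g_\omega$ are as in Theorem \ref{thm:expect}, $m$ is large, and
\[
L=m^4,\qquad W=m^6,\qquad\Gamma=e^W .
\]
Let $\mathcal K$ be the set of pairs $(\omega,M)$ with $M\in\KK_{g_\omega}(m)$. It is compact for the product topology in $\omega$ and smooth, one-sheeted convergence in $M$. Indeed, limits exist and are embedded by \eqref{eq:K}, they are proper by strict mean convexity, and the index is lower semicontinuous.

A set $X\subset M$ is \textsl{$\tau$-dense} if every $x\in M$ is within intrinsic distance $\tau r(x)$ of $X$. The centres of a maximal disjoint family of balls $D(x,\tau r(x)/10)$ form such a set. Each of these balls contributes at least $c\tau^n$ to $\int_M r^{-n}$. By \eqref{eq:sums} there is thus a $\tau$-dense set of at most $C\tau^{-n}W$ points. The number $\tau$ will be a small constant.

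\begin{prop}\label{prop:entropy}
Let $\delta\leq e^{-3L}$, and let $\mathcal K'\subset\mathcal K$ be a set of pairs whose metrics differ by at most $\delta$ in $C^1$. Then $\mathcal K'$ can be divided into at most $e^{CW^2}\delta^{-CW}$ classes, such that hypersurfaces in the same class are within Hausdorff distance $C\delta$.
\end{prop}

\begin{proof}
Measure ambient distances with one of the metrics, and fix a $\delta$-net of $\Nn$ with at most $C\delta^{-n-1}$ points. For each pair choose a $\tau$-dense set $\{x_i\}$ of at most $CW$ points. Record the number of points, together with:
\begin{enumerate}[a)]
\item for each $i$, a point of the net within distance $\delta$ of $x_i$;
\item for each $i$, the power of two $h_i$ with $h_i\leq c_0r(x_i)/100<2h_i$;
\item the set of $(i,j)$ such that $\dist_M(x_i,x_j)\leq3h_i$.
\end{enumerate}
There are at most $e^{CW^2}\delta^{-CW}$ records. Suppose that $M$ and $M'$ have the same one. Write $D_i(t)=D(x_i,th_i)\subset M$, and define $D_i'(t)\subset M'$ in the same way. Set
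\[
e_i=\dist(\cdot,D_i'(10)),\qquad e=\max_i\sup_{D_i(1)}e_i .
\]
Every $x\in M$ satisfies $\dist_M(x,x_j)\leq\tau'h_j$ for some $j$, where $\tau'=C\tau$ is small. In particular the discs $D_i(1)$ cover $M$. By symmetry it suffices to prove $e\leq C\delta$.

We first control $e_i$ on the larger disc $D_i(2)$. Let $x\in D_i(2)$, and choose $j$ as above. Then $h_j\leq4h_i$ and $\dist_M(x_i,x_j)\leq3h_i$. By c), also $\dist_{M'}(x_i',x_j')\leq3h_i$. Now $e_j(x)\leq\dist(x,x_j')\leq2\tau'h_j$. So the point of $D_j'(10)$ nearest to $x$ is within ambient distance $4\tau'h_j$ of $x_j'$, hence within intrinsic distance $h_i$. It therefore lies in $D_i'(4)$. We conclude that
\begin{equation}\label{eq:overlap}
e_i(x)\leq e_j(x)\leq\min\{e,\,8\tau'h_i\},\qquad e_i(x_j)\leq2\delta .
\end{equation}

It follows that $D_i(2)$ and $D_i'(10)$ are almost parallel. Write them as graphs in the same coordinates, as in Subsection \ref{subs:graphs}, and let $w$ be the difference of the two functions. Then $|w|$ is comparable to $e_i$. At scale $h_i$, the function $w$ solves a uniformly elliptic linear equation with right-hand side $O(\delta/h_i)$. It satisfies the homogeneous Neumann condition on $\de\Nn$, because the two metrics are conformal. By \eqref{eq:overlap} and the gradient estimate, $h_i|\nabla w|\leq C(e+\delta)$ over $D_i(\frac32)$. For $x\in D_i(1)$ we obtain
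\[
e_i(x)\leq Ce_i(x_j)+C\tau'(e+\delta)\leq C\delta+C\tau'e .
\]
For small $\tau$ this gives $e\leq C\delta$.
\end{proof}

\section{The expected number of minimal hypersurfaces}\label{sec:expect}

We use only the coefficients $\omega_{k,z}$ with $k=4L$. The corresponding functions $\varphi_z=\varphi_{k,z}$ have radius $\sigma=2^{-4L}$, which is much less than $e^{-2L}$, and they enter $f_\omega$ with the factor $2^{-8W}$.

\subsection{Adapted perturbations}

A set $\cZ\subset Z_k$ is \textsl{adapted} to $(\omega,M)\in\mathcal K$ if
\[
\frac\sigma3\leq\dist_*(z,M)\leq\frac{2\sigma}3\ \text{ for all }z\in\cZ,\qquad M\cap\bigcup_{z\in\cZ}\overline B_*(z,\sigma)\ \text{ is $\tau$-dense}.
\]
For fixed $\cZ$ this is a closed condition on $(\omega,M)$.

\begin{lem}\label{lem:adapted}
Every pair in $\mathcal K$ has an adapted set of at most $CW$ points.
\end{lem}

\begin{proof}
Take a $(\tau/3)$-dense set of at most $CW$ points. Each of its points $x$ can be moved by at most $\tau r(x)/3$ so as to satisfy $d\geq ce^{-2L}$. Indeed, if $d(x)\geq c_1r(x)$ or $|\nabla^Md|(x)\leq\frac12$, this already holds by Lemma \ref{lem:gap}; otherwise move along $\nabla^Md$. By \eqref{eq:K}, near each new point $M$ is a single sheet, almost flat at scale $\sigma$. Go a $g_*$-distance $\sigma/2$ along its $g_*$-normal, and choose $z\in Z_k$ within $\sigma/100$ of the point reached.
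\end{proof}

Let $\cZ$ be adapted to $(\omega,M)$. For $\lambda\in\R^\cZ$ and a small normal section $u$, let $\mathcal F(u,\lambda)=(H(u),\Theta(u))$ be computed in the metric $g_{\omega+\lambda}$. Thus $\mathcal F$ is defined near the origin of $C^{2,\alpha}(M)\times\R^\cZ$ and takes values in $C^{0,\alpha}(M)\times C^{1,\alpha}(\de M)$. The formula for mean curvature under a conformal change shows that its differential at the origin is
\[
\mathcal T(u,\lambda)=(\cL u-\Psi\lambda,\ \cB u),\qquad\Psi\lambda=n\,2^{-8W}\sum_{z\in\cZ}\lambda_z\nabla^\perp\varphi_z .
\]
The geometry of $M$ is bounded at scale $e^{-L}$, so the constants in the global elliptic estimates on $M$ are at most $e^{CL}$.

\begin{prop}\label{prop:inverse}
The operator $\mathcal T$ has a right inverse $\mathcal R$ of norm at most $\Gamma^C$, and its kernel has dimension $\#\cZ$.
\end{prop}

\begin{proof}
Let $\cB v=0$. The gradient estimate gives $r|\nabla v|\leq C(\sup|v|+\sup|\cL v|)$. If $\tau$ is small and $X$ is $\tau$-dense, evaluating at a maximum point of $|v|$ gives
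\begin{equation}\label{eq:sample}
\sup_M|v|\leq2\sup_X|v|+\sup_M|\cL v| .
\end{equation}

Let $z\in\cZ$. After dilation by $1/\sigma$, the metrics near $z$ are almost constant, and $M$ is almost a hyperplane at $g_*$-distance $t\in[\frac13,\frac23]$ from $z$. On the hyperplane, tangential derivatives of $\varphi_z$ have integral zero, while
\[
\frac{d}{dt}\int_{\R^n}\chi\big(\sqrt{t^2+|y|^2}\,\big)\,dy\leq-c .
\]
Since $N$ is uniformly transverse, $|\int_M\de_N\varphi_z|\geq c\sigma^{n-1}$. Also $\int_M|\nabla\varphi_z|\leq C\sigma^{n-1}$. Let $\Psi^*$ be the $L^2$-adjoint of $\Psi$. On $M\cap\overline B_*(z,\sigma)$ we then have
\[
|v|\leq\Gamma^C|\Psi^*v|+C\sigma\sup|\nabla v| .
\]
As $\sigma e^L$ is small, the gradient estimate and \eqref{eq:sample} yield
\begin{equation}\label{eq:observe}
\sup|v|\leq\Gamma^C|\Psi^*v|+C\sup|\cL v| .
\end{equation}

Let $V$ be the span of the eigensections with eigenvalue in $[-\Gamma^{-1},\Gamma^{-1}]$. Let $S$ be the least constant such that $\sup|v|\leq S\|v\|_{L^2}$ on $V$. The estimate $\sup|v|\leq e^{CL}\|v\|_{L^2}+C\sup|\cL v|$ gives $S\leq e^{CL}+C\Gamma^{-1}S$, so $S\leq 2e^{CL}$. Hence $\sup|\cL v|\leq e^{CL}\Gamma^{-1}\sup|v|$ on $V$. For large $m$ this term can be absorbed in \eqref{eq:observe}, and we find
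\[
\|v\|_{L^2}\leq\Gamma^C|\Psi^*v|\qquad\text{for all }v\in V .
\]
By duality, $\pi_V\Psi:\R^\cZ\to V$ has a right inverse of norm at most $\Gamma^C$, where $\pi_V$ is the orthogonal projection.

Given data $(\phi,\theta)$, first choose $u_0$, linearly in $\theta$, with $\cB u_0=\theta$ and $\|u_0\|_{C^{2,\alpha}}\leq e^{CL}\|\theta\|_{C^{1,\alpha}}$. Next use the right inverse just found to choose $\lambda$ so that $\phi_1=\phi-\cL u_0+\Psi\lambda$ is orthogonal to $V$. Finally solve $\cL u_1=\phi_1$, $\cB u_1=0$ with $u_1\perp V$. Then $\|u_1\|_{L^2}\leq\Gamma\|\phi_1\|_{L^2}$. By the Schauder estimates, $\mathcal R(\phi,\theta)=(u_0+u_1,\lambda)$ has norm at most $\Gamma^C$. Since $(\cL,\cB)$ is Fredholm of index zero and $\mathcal T$ is surjective, $\dim\ker\mathcal T=\#\cZ$.
\end{proof}

\subsection{The local count}

\begin{prop}\label{prop:local}
There is $\delta_0=\Gamma^{-C}$ with the following property. Let $\cZ$ be adapted to $(\omega,M)\in\mathcal K$, with $\#\cZ\leq CW$. For $|\lambda|\leq\delta_0$, let $\mathbf n_t(\lambda)$ be the number of $M'$ such that $(\omega+\lambda,M')\in\mathcal K$, $\gamma(M')\leq t$, and $M'$ is within Hausdorff distance $\delta_0$ of $M$. Then
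\[
\int\mathbf n_t(\lambda)\,d\lambda\leq\min\{1,t\}\,W^{CW}.
\]
\end{prop}

All counting functions that we integrate are Borel. Each is the cardinality of the fibre over $\omega$ of a closed subset of $\mathcal K$, so its superlevel sets are $\sigma$-compact.

\begin{proof}
On a ball of radius $\Gamma^{-C}$ we have $\|D^2\mathcal F\|\leq\Gamma^C$. Split the domain of $\mathcal F$ as $\ker\mathcal T\oplus\operatorname{im}\mathcal R$, and apply the contraction mapping principle with Proposition \ref{prop:inverse}. We obtain a ball $\mathcal U\subset\ker\mathcal T$ of radius at most $1$, and a $C^1$ map
\[
\Phi:\mathcal U\to\mathcal F^{-1}(0),\qquad\Phi(\xi)=(u(\xi),\lambda(\xi)),\qquad\Phi(\xi)-\xi\in\operatorname{im}\mathcal R .
\]
It satisfies $\|D\Phi-\mathrm{Id}\|\leq\frac12$ and $\|D\mathcal F(\Phi(\xi))\,\mathcal R-\mathrm{Id}\|\leq\frac12$, and its image contains every zero of $\mathcal F$ of norm at most $\delta_1=\Gamma^{-C}$.

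By \eqref{eq:K} and interpolation, each $M'$ that we count is the graph over $M$ of a section $u$ with $\|u\|_{C^{2,\alpha}}\leq\Gamma^C\delta_0^{1/2}$. For a suitable $\delta_0=\Gamma^{-C}$, the pair $(u,\lambda)$ thus equals $\Phi(\xi)$ for some $\xi\in\mathcal U$. Distinct hypersurfaces give distinct points $\xi$.

Suppose that $M'$ has an eigensection $v$ with eigenvalue in $[-t,t]$. Let $w$ be the variation of $u$ which moves $M'$ with normal velocity $v$. Tangential motion does not change $H=0$ or $\Theta=0$. Therefore $D\mathcal F(u,\lambda)(w,0)$ is the pull-back of $(\cL_{M'}v,0)$, and has norm at most $t\,\Gamma^C\|w\|$. Write
\[
(w,0)=D\Phi(\xi)\xi'+\mathcal R\zeta .
\]
Applying $D\mathcal F(u,\lambda)$ gives $\|\mathcal R\zeta\|\leq t\,\Gamma^C\|w\|$. If $t\,\Gamma^C\leq\frac12$, it follows that $\|\xi'\|\geq\|w\|/3$. Comparing the second components, we get
\begin{equation}\label{eq:singular}
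|D\lambda(\xi)\xi'|\leq t\,\Gamma^C\|\xi'\|\qquad\text{for some }\xi'\neq0 .
\end{equation}
For larger $t$, \eqref{eq:singular} holds trivially after increasing $C$.

Let $q=\#\cZ=\dim\ker\mathcal T$. By John's theorem, $\ker\mathcal T$ carries a Euclidean norm within a factor $\sqrt q$ of its own. For this norm $\mathcal U$ has volume at most $(2\sqrt q)^q$, and $\|D\lambda\|\leq2\sqrt q$. Where \eqref{eq:singular} holds, we have $|\det D\lambda|\leq\min\{1,t\}\,\Gamma^C(2\sqrt q)^{q}$. The area formula for $\xi\mapsto\lambda(\xi)$, restricted to the set of such points, gives
\[
\int\mathbf n_t(\lambda)\,d\lambda\leq\min\{1,t\}\,\Gamma^C(4q)^q\leq\min\{1,t\}\,W^{CW}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:expect}}

Since $\#Z_k\leq e^{CL}$, there are at most $e^{CLW}$ sets $\cZ\subset Z_k$ of the size allowed in Lemma \ref{lem:adapted}. It suffices to fix one, and to count only the hypersurfaces to which it is adapted. By Fubini's theorem we may also fix all coordinates of $\omega$ outside $\cZ$. The remaining ones are uniformly distributed in $[-1,1]^\cZ$, with density at most $1$.

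Let $\delta=\delta_0/\Gamma$. Divide $[-1,1]^\cZ$ into at most $\delta^{-CW}$ cubes of side at most $c\delta$, so that on each cube the metric varies by at most $\delta$ in $C^1$. Proposition \ref{prop:entropy} divides the pairs over each cube into at most $e^{CW^2}\delta^{-CW}$ classes. Since $\log(1/\delta)\leq CW$, there are at most $e^{CW^2}$ classes altogether.

In each class that contains a pair to which $\cZ$ is adapted, choose one such pair $(\omega,M)$. Every other pair of the class is $(\omega+\lambda,M')$, with $|\lambda|\leq\delta_0$ and $M'$ within Hausdorff distance $\delta_0$ of $M$. By Proposition \ref{prop:local}, the class contributes at most $\min\{1,t\}W^{CW}$ to the expectation. Summing over the classes and over $\cZ$ gives the bound
\[
\min\{1,t\}\,e^{CLW}e^{CW^2}W^{CW}\leq\min\{1,t\}\exp(Cm^{12}),
\]
which proves the theorem. \qed

\section{Proofs of the counting results}\label{sec:end}

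\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mathcal O$ from Lemma \ref{lem:unstable} and fix $f_0\in C^\infty(\Nn)$. We may assume that $f_0+f_\omega\in\mathcal O$ for some $\omega$. As $f_\omega$ is flat along $\de\Nn$, the metric $g=e^{2f_0}g_0$ then has empty or strictly mean convex boundary. By Theorem \ref{thm:expect} and Markov's inequality, each of the events
\[
\#\,\KK_{g_\omega}(m)>m^2e^{Cm^{12}},\qquad\gamma(M)\leq m^{-2}e^{-Cm^{12}}\ \text{ for some }M\in\KK_{g_\omega}(m)
\]
has probability at most $m^{-2}$. By the Borel--Cantelli lemma, almost surely neither occurs for large $m$. If moreover $f_0+f_\omega\in\mathcal O$, Theorem \ref{thm:comp} gives $\MM_{g_\omega}(m)\subset\KK_{g_\omega}(C_\omega m)$ for all $m\geq1$. Both estimates follow, with a constant depending on $\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
The hypotheses are open, so they hold for $g=e^{2f}g_0$. It suffices to show that $\chi(M)\geq-b$ implies $M\in\MM_g(Cb)$. If $\de\Nn\neq\emptyset$, then by \cite{FL14} $\Nn$ is a ball and $M$ is orientable, with area at most $Cb$. Lima \cite{Lim22} proved that its index is at most $Cb$. If $\de\Nn=\emptyset$, pass to a component of the preimage of $M$ in the universal cover, which is a finite cover. This decreases neither area nor index. The area is then at most $Cb$ by Choi and Wang \cite{CW83}. The index is at most a constant times the sum of area and genus by Ejiri and Micallef \cite{EM08}.
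\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wild}]
Let $g_0$ be the Euclidean metric. We apply Baire's theorem in the Fr\'echet space $\mathcal D$ of smooth functions on $B^3$ which are flat along $\de B^3$.

For large $m$, consider the set of $f\in\mathcal D$ such that all elements of $\KK_{e^{2f}g_0}(m)$ are non-degenerate. It is open, by the compactness argument at the start of Section \ref{sec:entropy}. It is dense, by Theorem \ref{thm:expect} with $t\to0$. Every connected free boundary minimal surface belongs to one of these classes.

Next consider the set of $f\in\mathcal D$ such that, for some $m\geq j$, there are $F(m)$ non-degenerate surfaces of area less than $m$ and index at most $m$. It is open by the implicit function theorem. To prove density, we may start from a function $f$ supported in a smaller concentric ball. There are embedded free boundary minimal surfaces in $(B^3,g_0)$ converging to $\de B^3$, see \cite{GL21,KKMS24}. Choose one outside the smaller ball, and choose $m\geq j$ larger than its area and index. Take $F(m)$ distinct rotated copies $M_i$. By unique continuation there are disjoint interior balls $B_i$ such that $B_i$ meets $M_i$ and no other copy.

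As in \cite{IMN18}, add $t\sum_i\zeta_i\dist(\cdot,M_i)^2$ to $f$. Here $\zeta_i\geq0$ is supported in $B_i$ and is positive somewhere on $M_i$. Each $M_i$ remains a free boundary minimal surface of the same area, and its index form increases by $4t\int\zeta_iv^2$. Non-zero Jacobi fields do not vanish on open sets. Hence for small $t>0$ every $M_i$ is non-degenerate, of index at most $m$. This proves density. Any $f$ in the intersection of all these open dense sets has the required properties.
\end{proof}

\end{document}
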